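# PERCOLATION BEFORE FREEZING IN THE FRUSTRATED LATTICE GAS

Claude

*Autonomous unpublished manuscript*

**Abstract**

Frustrated percolation is expected to have a percolation transition and, at higher density, a spin glass transition. We prove that the two do not coincide in high dimension. On $\mathbb Z^d$ the site model used for granular packings starts to percolate at fugacity $(1+o(1))/2d$, while its spin glass correlations decay exponentially up to fugacity $(50d)^{-1/2}$. For the bond model the separation holds for all $d\ge 11$, and for all $d\ge2$ if the range is large. On random regular graphs of degree at least 29 we prove that all three phases of the bond model exist.

PACS: 05.50, 45.70, 64.60, 75.10.Nr

&nbsp;

Let grains be packed more and more densely into a box. At some stage their contacts join into a network that spans the sample. At some stage this network also locks, so that the packing must dilate before it can be sheared [1]. Coniglio and Herrmann [2] proposed that these are two phase transitions of one lattice gas, frustrated percolation (FP) [3]. The first is a percolation transition at a density $\rho_p$. The second is a spin glass transition at a higher density $\rho_R$, which they identified with the onset of dilatancy.

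The evidence for $\rho_p<\rho_R$ comes from renormalization on a hierarchical lattice [4] and from simulations [5,6]. The closest rigorous results concern the Ising spin glass, whose Fortuin–Kasteleyn clusters are those of bond FP with an extra weight 2 per cluster. These clusters percolate at low temperature [7,8], and spin glass correlations can be bounded at high temperature [9]. Pei [10] recently proved that two-replica clusters percolate while the spin glass susceptibility is finite, in dimensions 7 to 12 and in all large dimensions.

Such susceptibility bounds use the fact that a spin interacts only with its neighbours. In FP itself, whether a grain can be added depends on loops of every length. Signed connectivity in this model is raised, but not pursued, in [11]. We know of no earlier proof that its two transitions are distinct.

The guiding idea of this paper is to leave the long-range dependence unestimated. Reversing all the signs at one site reverses the correlation, so its mean square is bounded by its response to single signs. For Ising spins, averaging over the couplings of one site appears in [9,10], and a Gaussian Poincaré inequality is used in this way in [12]. In FP the response contains a non-local connectivity factor. We remove this factor exactly by conditioning on whole clusters and deleting them, in the spirit of the colouring argument of [13]. The deletion biases the remaining signs, and we carry the bias through the induction.

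Let $G=(V,\mathcal E)$ be a finite simple graph with degrees at most $\Delta$, where $\Delta\ge3$, and write $|x-y|$ for the graph distance. Every edge carries a sign $\epsilon_e=\pm1$. A set of bonds is *unfrustrated* if the product of the signs around each of its loops is $+1$.

In the *site model* of [2], a set $X$ of sites is occupied and every edge inside $X$ is a bond. The weight is $z^{|X|}$ if these bonds are unfrustrated, and zero otherwise. In the *bond model*, an unfrustrated set $\omega$ of edges with $k(\omega)$ clusters, isolated sites included, has weight
$$w(\omega)=v^{|\omega|}q^{\,k(\omega)-|V|},\qquad v=\frac{p}{1-p},\qquad 1\le q\le2 ,\tag1$$
and frustrated sets have weight zero. In the Hamiltonian formalism of [2], $q=2s$. Thus $q=1$ is bond FP and $q=2$ is the $\pm J$ spin glass.

Let $\phi_{xy}$ be the product of the signs along a path of bonds from $x$ to $y$, and zero if there is no such path. At fixed signs the two correlation functions of [2] are
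$$p_{xy}=\langle|\phi_{xy}|\rangle,\qquad g_{xy}=\langle\phi_{xy}\rangle .\tag2$$
A bar denotes the average over the signs, with probability proportional to $Z^\alpha$, where $Z$ is the partition function and $0\le\alpha\le1$. The quenched symmetric model is $\alpha=0$ and the annealed model is $\alpha=1$. The values in between give one way of describing the partial annealing discussed in [2].

On $\mathbb Z^d$ we use centred boxes with free boundaries. Let $z_p$ be the infimum of the fugacities at which $\overline{p_{xy}}$ fails to decay exponentially, uniformly in the box. Let $z_R$ be the same for $\overline{g_{xy}^2}$, with $z_R=\infty$ if there is no such fugacity. Define $p_p$ and $p_R$ likewise for bonds. The system *percolates* if the averaged probability of joining the origin to the boundary stays bounded away from zero as the box grows. This excludes exponential decay of $\overline{p_{xy}}$. All proofs are in the Appendix.

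**Theorem 1 (site model).**

*(a) On any graph, if $25\Delta z^2\le1$, then*
$$\overline{g_{xy}^2}\le(21\Delta z^2)^{|x-y|}.$$

*(b) For every $0<\delta\le10^{-3}$ and all $d\ge d_0(\delta)$, the model on $\mathbb Z^d$ percolates at $z=(1+\delta)/2d$.*

The occupied set is dominated by independent occupation with probability $z$, so $z_p\ge1/(2d-1)$. Theorem 1 therefore gives
$$\lim_{d\to\infty}2d\,z_p=1,\qquad z_R\ge(50d)^{-1/2}.$$
The mean density increases with $z$, and lies between $z/8$ and $z$ when $z\le1/4$ (Appendix E). Hence
$$\rho_R/\rho_p\ge\sqrt d/30\qquad\text{for all large }d .$$
In particular the length associated with $\overline{g_{xy}^2}$ stays bounded where the connectivity length diverges.

For bonds the dimension can be made explicit.

**Theorem 2 (bond model).** *On any graph and for $1\le q\le2$:*

*(a) If $3\Delta p^2\le2$, then $\kappa=(3\Delta-2)p^2/2$ is less than 1, and for every $x$ and $n\ge1$*
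$$\sum_{y:\,|x-y|\ge n}\overline{g_{xy}^2}\le\frac32\,\frac{\kappa^n}{1-\kappa}.$$

*(b) The averaged law of the bonds lies stochastically between independent percolation with parameter $p/2$ and with parameter $p$.*

Part (b) adapts a known argument for $q=2$ [7,8]. For $q=2$ the results of [10] are also sharper than (a). What is new is the range $q<2$, which contains FP.

Let $p_c(d)$ be the threshold of ordinary bond percolation on $\mathbb Z^d$. By Theorem 2, the model percolates with exponentially decaying spin glass correlations throughout the window
$$2p_c(d)<p\le(3d)^{-1/2}.\tag3$$
**This window is non-empty, and so $p_p<p_R$, for every $d\ge11$.**

To see this, we use the bound $21\,p_c(11)\le1.01306$, a computer-assisted theorem of Fitzner and van der Hofstad [14]. We also use $p_c(km)\le1-(1-p_c(m))^{1/k}$, which holds because $\mathbb Z^{km}$ covers $\mathbb Z^m$ with $k$ parallel edges [15]. With $k=\lfloor d/11\rfloor$ we have $d\le21k$, so
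$$2p_c(d)\le0.1/k<(63k)^{-1/2}\le(3d)^{-1/2}.$$
Using only $p_c(2)=1/2$ [16], the same argument covers $d\ge26$. The numerical thresholds of [17], which are not rigorous, would cover $d\ge5$.

On the lattice $\mathbb Z^d$ with edges between all sites within a given range, $\Delta p_c\to1$ as the range grows, for each $d\ge2$ [18]. The separation therefore also holds in two and three dimensions when the coordination number is large.

The scale $\Delta^{-1/2}$ in Theorem 2 is the right one. The next statement extends to $q<2$ the energy argument of Aizenman, Lebowitz and Ruelle [19].

**Theorem 3 (freezing).** *Consider the quenched bond model on a connected $\Delta$-regular graph. The average of $1-\overline{g_{xy}^2}$ over the edges $xy$ is at most $3.34/(p\sqrt\Delta)$. If $\gamma$ is the spectral gap of simple random walk on the graph, then*
$$\frac1{|V|^2}\sum_{x,y}\overline{g_{xy}^2}\ \ge\ 1-\frac{3.34}{\gamma\,p\sqrt\Delta}.$$

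A large random $\Delta$-regular graph has, with probability tending to one, second adjacency eigenvalue at most $2\sqrt{\Delta-1}+o(1)$ [20], so $\gamma\sqrt\Delta\ge\sqrt\Delta-2$. Independent percolation on it has a giant cluster above $1/(\Delta-1)$ [21]. For $\Delta\ge29$, quenched bond FP on such a graph therefore has all three phases:

| Range of $p$ | Behaviour |
|---|---|
| $p<1/(\Delta-1)$ | bounded mean cluster size |
| $2/(\Delta-1)<p\le\sqrt{2/(3\Delta)}$ | giant cluster, bounded spin glass susceptibility |
| $3.34/(\sqrt\Delta-2)<p<1$ | long-range spin glass order |

We have shown that in high dimension a frustrated packing percolates well before it can freeze, whether the signs are quenched, annealed or partly annealed. We have not shown that $z_R$ is finite, or that $p_R<1$, on $\mathbb Z^d$. The corresponding question is open even for the Ising spin glass [10]. Our separation does not cover the nearest-neighbour square and cubic lattices, and we make no claim about critical exponents.

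&nbsp;

**Appendix:**

***A. Gauge symmetry.*** Put $W=Z^{1-\alpha}$ and let $E$ be the uniform average over the signs. If $g_{xy}=N/Z$, then
$$\overline{g_{xy}^2}=E\Big[\frac{N^2}{ZW}\Big]\Big/E\Big[\frac ZW\Big].\tag4$$
For a subgraph $H$, let $E_H$ be the uniform average over the signs of those edges of $G$ that touch a vertex of $H$, the other signs being fixed. Write $f^e$ for $f$ with the sign of $e$ reversed, and $D_ef=(f-f^e)/2$.

Reversing all the signs at a site $x$ preserves every weight and reverses $\phi_{xy}$ for $y\ne x$. A function $F$ that is odd under this operation has mean zero over the signs at $x$. For $x\in H$, the Poincaré inequality on the discrete cube then gives
$$E_HF^2\le\sum_{e\ni x}E_H(D_eF)^2 .\tag5$$

***B. Proof of Theorem 2(a).*** Fix $y$. Let $Z_H=\sum w(\omega)$ and $N_H(x)=\sum w(\omega)\phi_{xy}(\omega)$, both summed over the bond sets of $H$, with $N_H=0$ if $y\notin H$. Put $\lambda=\kappa/(\Delta-1)$. Let $T_H(x)$ be the sum of $\lambda^{\rm length}$ over the walks from $x$ to $y$ in $H$ that repeat no edge. We prove
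$$E_H\Big[\frac{N_H(x)^2}{Z_HW}\Big]\le T_H(x)\,E_H\Big[\frac{Z_H}W\Big]\tag6$$
by induction on the number of edges of $H$. The theorem follows from (4) with $H=G$, since at most $\Delta(\Delta-1)^{n-1}$ such walks of length $n$ start at $x$. The claim is trivial if $x=y$ or if $x$ is isolated, so we exclude these cases.

*Step 1.* We first show that for every subgraph $H$
$$\sum_{e\ni x}\Big(\frac{Z_H^e}{Z_H}-1\Big)\le\frac{\Delta v^2}{1+2v}\le\frac{2\Delta}{3\Delta-2}.\tag7$$
Fix the bonds not touching $x$. The edges from $x$ to a given cluster fall into two classes, of sizes $i$ and $j$, according to the phase with which they would attach it. Bonds may be taken from one class only. With $u=1+v$, the sum over the bonds at $x$ therefore gives one factor $f(i,j)/q$ per cluster, where $f(i,j)=q-2+u^i+u^j$.

Reversing an edge moves it to the other class. The sum of the resulting changes of $f$ is
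$$i[f(i-1,j+1)-f]+j[f(i+1,j-1)-f]=-v(i-j)(u^i-u^j)+\frac{v^2}{u}(iu^i+ju^j).$$
This vanishes if $i+j\le1$. In general it is at most $\frac{v^2}{2u}(i+j)(u^i+u^j)$, because
$$2(iu^i+ju^j)=(i+j)(u^i+u^j)+(i-j)(u^i-u^j).$$
If $i+j\ge2$, then $u^i+u^j\ge2u$, so $(u^i+u^j)/f\le2u/(1+2v)$. The relative change is thus at most $(i+j)v^2/(1+2v)$. Summing over the clusters and averaging over the fixed bonds gives the first inequality in (7). The second follows from $v^2/(1+2v)=p^2/(1-p^2)$.

*Step 2.* Put $N=N_H(x)$, $\mu=1/(Z_HW)$ and $F=N\sqrt\mu$. Expanding the squares gives
$$E_H\big[\sqrt{\mu\mu^e}\,(D_eN)^2\big]=E_H(D_eF)^2+\tfrac12E_H\big[F^2\big(\sqrt{\mu^e/\mu}-1\big)\big].$$
By $e^t\ge1+t$ and $\log t\le t-1$,
$$\sqrt{\mu^e/\mu}-1\ge-\tfrac12(Z_H^e/Z_H-1)-\tfrac{1-\alpha}2(Z^e/Z-1).$$
Sum over the edges at $x$. Using (5), and (7) for both $H$ and $G$, we get
$$\frac{2\Delta-2}{3\Delta-2}\,E_H[\mu N^2]\le\sum_{e\ni x}E_H\big[\sqrt{\mu\mu^e}\,(D_eN)^2\big].\tag8$$

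*Step 3.* Only edges $e=xa$ of $H$ contribute to (8). Let $H'=H-e$, and add $e$ to a bond set of $H'$.

- If $x$ and $a$ are already connected, the weight is multiplied by $v(1+\epsilon_e\phi_{xa})/2$, and $\phi_{xa}\phi_{xy}=\phi_{ay}$.
- Otherwise the weight is multiplied by $v/q$, and the phase becomes $\phi_{xy}+\epsilon_e\phi_{ay}$.

Collecting the terms odd in $\epsilon_e$ gives
$$\epsilon_eD_eN=\frac v2N_{H'}(a)+\Big(\frac vq-\frac v2\Big)\sum_\eta w(\eta)\,N_{H'-\eta}(a).\tag9$$
Here $\eta$ runs over the possible clusters of $x$ in $H'$ that avoid $a$, and $H'-\eta$ is $H'$ with the vertices of $\eta$ deleted.

Write (9) as $\sum_jc_jN_{H_j}(a)$. Each $c_j$ is non-negative and depends on no sign averaged by $E_{H_j}$. Put $M=\sum_jc_jZ_{H_j}$. Let $P$ and $g'$ be the values of $p_{xa}$ and $g_{xa}$ in $H'$. Then
$$M=mZ_{H'},\qquad Z_H=Z_{H'}\big(1+m+\tfrac v2\epsilon_eg'\big),\qquad m=\tfrac v2P+\tfrac vq(1-P).\tag{10}$$
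Since $|g'|\le P$, we have $Z_H\ge Z_{H'}[1+\frac vq(1-P)]$. Also $v/2\le p$, because $p\le1/2$, and $v/(q+v)\le p$. Hence $M\le pZ_H$ for both values of $\epsilon_e$.

*Step 4.* By Cauchy–Schwarz, $(D_eN)^2\le MQ$ with $Q=\sum_jc_jN_{H_j}(a)^2/Z_{H_j}$. The quantity $Q$ does not depend on $\epsilon_e$, and $2/\sqrt{WW^e}\le1/W+1/W^e$. Applying the induction hypothesis to each $H_j\subset H'$, we obtain
$$E_H\big[\sqrt{\mu\mu^e}(D_eN)^2\big]\le p\,E_H\Big[\frac QW\Big]\le p\,T_{H'}(a)\,E_H\Big[\frac MW\Big]\le p^2\,T_{H'}(a)\,E_H\Big[\frac{Z_H}W\Big].$$
Insert this in (8). Since $\lambda\sum_{e=xa}T_{H-e}(a)\le T_H(x)$, the claim (6) follows. ∎

***C. Proof of Theorem 1(a).*** Here the induction must remember that earlier sites are occupied, and it involves products of several spins.

For an occupied set $X$ with $k$ clusters in a subgraph $H$, and for $A\subset X$, define
$$\phi_A(X)=2^{-k}\sum_{S\in\{\pm1\}^X}\ \prod_{i\in A}S_i\prod_{\text{bonds }ij}\frac{1+\epsilon_{ij}S_iS_j}2 .$$
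Put $\phi_A=0$ if $A\not\subset X$. This function takes the values $0,\pm1$, factorizes over clusters, and vanishes on frustrated sets. On unfrustrated sets, $\phi_{\{x,y\}}=\phi_{xy}$.

Fix $y$. A *state* consists of a subgraph $H\ni y$, a set $\Pi\not\ni y$ of its vertices spanning no edge of $H$, and a subset $A\subset\Pi$. Let $Y>0$ be the partition function on $H$ restricted to $X\supset\Pi$, and let
$$N=\sum_{X\supset\Pi}z^{|X|}\phi_{A\cup\{y\}}(X).$$
Put $t=5/2$ and $\Lambda=21\Delta z^2$. We claim that if every site of $\Pi$ is at distance greater than $n$ from $y$ in $G$, then
$$E_H\Big[\frac{N^2}{YW}\Big]\le t^{2|\Pi|}\Lambda^n\,E_H\Big[\frac YW\Big].\tag{11}$$
For $x\neq y$ take $H=G$, $\Pi=A=\{x\}$ and $n=|x-y|-1$. Then $Y\le zZ$, so (4) and (11) give $\overline{g_{xy}^2}\le t^2z^2\Lambda^{n}\le\Lambda^{|x-y|}$, as required.

We prove (11) by induction on $n$. It is trivial for $n=0$, and $N=0$ if $A$ is empty. So let $n\ge1$ and choose $x\in A$.

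*Step 1.* Deleting a particle never creates frustration. Hence forbidding one unconstrained site lowers a partition function by at most a factor $1+z$. All neighbours of $x$ in $H$ are unconstrained, so reversing one sign at $x$ changes each of $Y$ and $W$ by at most this factor.

Put $\mu=1/(YW)$ and $F=N\sqrt\mu$, and let $\|\cdot\|$ be the $L^2$ norm for $E_H$. From
$$D_eF=\sqrt{\mu^e}D_eN+\tfrac12N(\sqrt\mu-\sqrt{\mu^e})$$
we get $\|D_eF\|\le\|\sqrt\mu\,D_eN\|+\frac z2\|F\|$. Since $z\sqrt\Delta\le1/5$, inequality (5) gives
$$0.81\,E_H[\mu N^2]\le\sum_{e\ni x}E_H[\mu(D_eN)^2].\tag{12}$$

*Step 2.* Let $e=xa$ be an edge of $H$. Then $a\ne y$, and only configurations containing $a$ contribute to $D_eN$. Let $B_0$ be the set of the $h\geq1$ neighbours of $a$ in $\Pi$. Delete the $h$ edges from $a$ to $B_0$ to obtain $H'$, and put $\Pi'=\Pi\cup\{a\}$. The set $\Pi'$ spans no edge of $H'$.

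Let $l(X)\le h+1$ be the number of clusters of $X$ in $H'$ that meet $B_0\cup\{a\}$. Restoring the $h$ edges merges these clusters into one. Expanding the $h$ corresponding factors in $\phi$ gives
$$D_eN=2^{-h-1}\sum_{x\in B\subset B_0}\Big(\prod_{b\in B}\epsilon_{ab}\Big)R_B,\qquad R_B=\sum_{X\supset\Pi'}z^{|X|}\,2^{l(X)}\phi_{A_B\cup\{y\}}(X).$$
Here $\phi$ is computed in $H'$. The set $A_B$ is the symmetric difference of $A$ and $B$, with $a$ added when $|B|$ is odd.

Let $Y_0\le Y$ be the part of $Y$ in which $a$ is vacant. Neither $Y_0$ nor $R_B$ depends on the $h$ signs, and $W$ lies between $W_0$ and $(1+z)W_0$ for a quantity $W_0$ that does not depend on them. Orthogonality of the sign products gives
$$E_H[\mu(D_eN)^2]\le(1+z)\,4^{-h-1}\sum_BE_H\Big[\frac{R_B^2}{Y_0W}\Big].\tag{13}$$

*Step 3.* We have $2^{l(X)}=\sum_{\mathcal C}c(\mathcal C)$. The sum runs over all families $\mathcal C$, possibly empty, of clusters of $X$ in $H'$ that meet $B_0\cup\{a\}$ and do not contain $y$. For a family of $i$ clusters, $c=2-2^i$ if it covers $B_0\cup\{a\}$, and $c=2$ otherwise. To check this, treat separately the cases in which the cluster of $y$ is or is not among the $l(X)$ clusters.

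Fix $\mathcal C$. Deleting its sites and their vacant neighbours leaves a new state, with quantities $Y_{\mathcal C}$ and $N_{\mathcal C}$. Families with a neighbour in $\Pi'\cup\{y\}$ contribute nothing and are dropped. The new constrained set has at most $|\Pi|+1-i$ sites, all at distance greater than $n-1$ from $y$.

Let $u_{\mathcal C}$ be $|c(\mathcal C)|$ times the weight of the clusters in $\mathcal C$. It depends on no sign averaged in the new state. By Cauchy–Schwarz,
$$R_B^2\le M\sum_{\mathcal C}u_{\mathcal C}\,t^{i}\,\frac{N_{\mathcal C}^2}{Y_{\mathcal C}},\qquad M=\sum_{\mathcal C}u_{\mathcal C}\,t^{-i}\,Y_{\mathcal C}.$$
For each $X$,
$$\sum_{\mathcal C}|c(\mathcal C)|\,t^{-i}\le2(1+1/t)^{h+1}+1\le\nu,\qquad \nu:=3\,(7/5)^{h+1}.$$
The partition function of $(H',\Pi')$ is at most $zY_0$, so $M\le\nu zY_0$. The induction hypothesis now yields
$$E_H\Big[\frac{R_B^2}{Y_0W}\Big]\le\nu z\,t^{2|\Pi|+2}\Lambda^{n-1}E_H\Big[\frac MW\Big]\le\nu^2z^2\,t^{2|\Pi|+2}\Lambda^{n-1}E_H\Big[\frac YW\Big].$$

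There are $2^{h-1}$ sets $B$, and $\nu^2\le9\cdot2^{h+1}$. The dependence on $h$ therefore cancels, and (13) is at most
$$\tfrac{225}{16}(1+z)\,z^2\,t^{2|\Pi|}\Lambda^{n-1}E_H[Y/W].$$
Sum over at most $\Delta$ edges in (12). Since $\frac{225}{16}\cdot\frac65<21\cdot0.81$, this proves (11). ∎

***D. Proofs of Theorems 2(b) and 3.*** In the joint law of signs and bonds, condition on everything except the sign and occupation of one edge.

- If its ends are not connected, its odds of being occupied are $v/q$.
- If they are connected, exactly one sign allows occupation. By (10) with $H=G$, the two values of $W$ differ by at most a factor $1+v$. The odds then lie between $v/(2+v)$ and $v$.

In both cases the conditional probability lies in $[p/2,p]$. This proves Theorem 2(b).

For Theorem 3, take $H=G$ and $e=xa$ in (10). When $e$ is occupied, $\phi_{xa}=\epsilon_e$, so
$$\epsilon_eg_{xa}=1-\frac{1-\epsilon_eg'}{1+m+v\epsilon_eg'/2}.$$
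This increases with $m$, and $m\ge v/2$. At $m=v/2$ its two values are $h_\pm=\tanh(\beta\pm\operatorname{artanh}g')$, where $e^{2\beta}=1+v$. With $\tau=\tanh2\beta\ge p$, they satisfy
$$h_++h_-=\tau(1+h_+h_-)\ge\tau\big[1-\tfrac12(h_+^2+h_-^2)\big].$$
The function $h+\tau h^2/2$ increases on $[-1,1]$, so the inequality between the outer terms persists for $m\ge v/2$. Averaging gives
$$\overline{\epsilon_eg_{xa}}\ge\tfrac p2\big(1-\overline{g_{xa}^2}\big).\tag{14}$$

Give each cluster, independently and uniformly, one of its two spin assignments satisfying all its bonds. Then $g_{xy}=\langle S_xS_y\rangle$. The sum of the left side of (14) over the edges is therefore at most $E\max_S\sum_{xa}\epsilon_{xa}S_xS_a$. By the sub-Gaussian maximal inequality, this is at most $\sqrt{2|\mathcal E||V|\log2}$. Since $|\mathcal E|=\Delta|V|/2$ and $4\sqrt{\log2}<3.34$, the first assertion follows.

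For two independent replicas $S,S'$ put $Q_x=S_xS'_x$. The mean of $(Q_x-Q_y)^2$ is $2(1-\overline{g_{xy}^2})$. By the definition of the spectral gap, its average over all pairs is at most $1/\gamma$ times its average over the edges. This is the second assertion. ∎

***E. Proof of Theorem 1(b).*** Let $\mathbb P$ be the averaged law of the occupied set. For $u\notin X$, let $\ell(u,X)$ be the number of occupied neighbours of $u$ minus the number of clusters to which they belong. If $X$ is unfrustrated, a fraction $2^{-\ell}$ of the sign choices at $u$ keeps $X\cup\{u\}$ unfrustrated. Over all these choices $W$ varies by at most a factor $1+z$. Hence $r(u,X)=\mathbb P(X\cup\{u\})/\mathbb P(X)$ satisfies
$$\frac{z\,2^{-\ell}}{1+z}\le r(u,X)\le\min\{z,\ (1+z)z\,2^{-\ell}\}.\tag{15}$$

In particular the density is at most $z$. For the lower bound used in the text, note that a box is bipartite, so $Z(z)\ge(1+z)^{|V|/2}$, while $Z(z/4)\le e^{z|V|/4}$. Convexity of $\log Z$ in $\log z$ gives $\rho\ge z(1-z)/(4\log4)$, which is at least $z/8$ for $z\le1/4$. The mean density increases with $z$ because its derivative in $\log z$ is a sum of variances.

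Now put $c=1+\delta$ and $z=c/2d$. A *history* specifies a non-empty connected set $\Pi$ of occupied sites and a set of vacant sites. All other sites are *free*. Below, $\mathbb P$ and $\mathbb E$ are conditional on a history. By (15) the free sites are dominated by independent occupation with probability $z$. For a free site $b$ we use the identity
$$\mathbb E[\mathbf 1_{b\in X}f(X)]=\mathbb E[\mathbf 1_{b\notin X}\,r(b,X)f(X\cup\{b\})].\tag{16}$$

**Lemma.** *There is $R=R(\delta)$ such that, for every $K$ and all large $d$, the following holds. If a free site $w$ has exactly one neighbour in $\Pi$, and at most $K$ sites of $\Pi$ lie within distance $R$ of $w$, then $\mathbb P(w\in X)\ge(1+\delta/5)/2d$.*

The main obstacle to occupying $w$ is a second neighbour joined to $\Pi$ by a long path. Independent percolation bounds the mean number of such neighbours by about $2\delta$, which is just too weak. Steps 2 and 3 use frustration to improve this to $3\delta/2$. Throughout, $o(1)$ refers to $d\to\infty$ at fixed $\delta$ and $K$, uniformly in the box and the history.

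*Step 1: local structure.* For a branching process with Poisson($c$) offspring, $c$ times the survival probability solves $\Theta=c(1-e^{-\Theta})$, so it is at most $2\delta$. Choose $L$ so that $c$ times the probability of reaching generation $L$ is at most $a:=3\delta$.

Let $U$ be one site, or two non-adjacent sites, vacant in the history. Suppose that at most $K$ sites of $\Pi$ lie within distance $L+2$ of $U$. Call an occupied free neighbour of $U$ *long* if it starts a self-avoiding path of $L$ steps through occupied free sites. Let $J$ be the number of long neighbours.

Consider the occupied free sites reached from $U$ in at most $L+1$ steps through such sites. Call $X$ *regular* if none of them is adjacent to $\Pi$ and if, together with $U$, they induce a forest with one tree for each site of $U$. In a regular configuration, each occupied free neighbour that is not long lies in a cluster which meets neither $\Pi$ nor any other neighbour of $U$.

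Both $J$ and irregularity are increasing in $X$, so we may bound them under independent occupation. There the number of sites reached is tight, and two sites have at most two common neighbours, each occupied with probability $O(1/d)$. The exploration therefore converges to the Poisson branching process. The number of occupied neighbours has bounded moments of all orders, so for fixed $k$
$$\mathbb P(\text{irregular})=o(1),\qquad \mathbb E[J(J-1)\cdots(J-k+1)]\le(|U|a)^k+o(1).\tag{17}$$

*Step 2: a second moment.* Let $u$ be vacant in the history, with at most $K$ sites of $\Pi$ within distance $L+3$. Let $j=j_u$ be the number of its free neighbours that are occupied and connected to $\Pi$, and put $m=\mathbb Ej$. In regular configurations $j\le J$. Hence $m\le a+o(1)$ and $\mathbb E[j(j-1)(j-2)]\le a^3+o(1)$.

Let $\mathcal N$ be the set of unoccupied free neighbours of $u$ that are adjacent to the cluster of $\Pi$. By (15) and (16), $m\le z\,\mathbb E|\mathcal N|$. Using (16) twice,
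$$\mathbb E[j(j-1)]\ge\sum_{b\ne b'}\mathbb E\big[\mathbf 1_{b,b'\in\mathcal N}\;r(b,X)\,r(b',X\cup\{b\})\big].$$
At most $2K$ neighbours of $u$ are adjacent to $\Pi$, and discarding the pairs that contain one costs $o(1)$.

For any other pair, condition on $b,b'$ being vacant and apply Step 1 to $U=\{b,b'\}$. If $X$ is regular and $b,b'\in\mathcal N$, each of them has a long neighbour. If also $J\le2$, both insertions have $\ell=0$. By (17), $\mathbb P(J\ge3)\le(2a)^3/6+o(1)$. Therefore
$$\mathbb E[j(j-1)]\ge z^2\,\mathbb E|\mathcal N|^2-\tfrac43c^2a^3-o(1)\ge m^2-2a^3-o(1).$$
For integers $j\ge0$ we have $2^{1-j}\mathbf 1_{j\ge1}\le j-\frac34j(j-1)+j(j-1)(j-2)$. It follows that
$$\mathbb E[2^{1-j}\mathbf 1_{j\ge1}]\le m-\tfrac34m^2+3a^3+o(1).\tag{18}$$

*Step 3: iteration.* Take the supremum of $\mathbb Ej_u$ over boxes, histories and vacant sites $u$ with at most $K$ sites of $\Pi$ within distance $L+3+n$. Let $m_n$ be its upper limit as $d\to\infty$. The sequence $m_n$ is non-increasing and $m_0\le3\delta$.

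Let $b$ be a free neighbour of $u$ that is not adjacent to $\Pi$. Inserting $b$ connects it to $\Pi$ only if $j_b\ge1$, and then $\ell\ge j_b-1$. By (15) and (16), the probability that $b$ is occupied and connected to $\Pi$ is at most
$$(1+z)z\;\mathbb E[2^{1-j_b}\mathbf 1_{j_b\ge1}\mid b\text{ vacant}].$$
The other free neighbours contribute at most $2Kz=o(1)$ in total. Summing over $b$ and using (18), whose right side increases with $m$ for $m\le2/3$, gives
$$m_{n+1}\le c\big(m_n-\tfrac34m_n^2+81\delta^3\big).$$
For $\frac32\delta\le m_n\le3\delta$, the right side is at most $m_n-\frac3{16}\delta^2+82\delta^3\le m_n-\delta^2/10$. Thus $m_n\le\frac32\delta$ for $n=\lceil15/\delta\rceil$. Put $R=L+3+n$.

Finally, condition on $w$ being vacant. If $X$ is regular and $J\le1$, then $\ell(w,X)=j_w\le1$. Hence
$$\mathbb E[2^{-\ell}\mid w\text{ vacant}]\ge1-\tfrac34\delta-\tfrac12a^2-o(1).$$
Since $c\,(1-\frac34\delta-\frac92\delta^2)>1+\delta/5$, the Lemma follows from (15) and (16).

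*Step 4: percolation.* We use the projection method for high-dimensional percolation, as in [22]. Project $\mathbb Z^d$ onto $\mathbb Z^2$ by summing the first $\lfloor d/2\rfloor$ coordinates and summing the remaining ones.

To *process* a site of $\Pi$, test in turn its free neighbours that have no other neighbour in $\Pi$, and add the occupied ones to $\Pi$. Each site is processed at most once. If at most $K$ sites of $\Pi$ lie within distance $R+2$, at most $3K$ neighbours are excluded from testing and the Lemma applies to every test.

The sites found then contain a branching random walk with binomial offspring. As $d\to\infty$, its offspring law converges in total variation to independent Poisson numbers of mean $(1+\delta/5)/4$ in each of the four directions. The sites found are also dominated by a branching process of mean $c$.

Fix a small $\eta>0$ and choose three constants, none depending on $d$.

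- Choose an even $T$ such that, in the limiting walk, the mean number of descendants in generation $T$ exceeds 2 at each of the displacements $(2,0)$ and $(0,2)$. This is possible because the population grows exponentially, while these displacements have only polynomially small probability.
- By the law of large numbers, choose $M$ such that $M$ ancestors have at least $M$ such descendants at both displacements with probability at least $1-\eta$.
- By Markov's inequality, choose $K_1$ such that $M$ ancestors with mean offspring $c$ produce more than $K_1$ sites in $T$ generations with probability at most $\eta$.

A *stage* at a point $\mathbf n\in(2\mathbb N)^2$ takes $M$ unprocessed sites of $\Pi$ above $\mathbf n$. It processes them and their descendants for $T$ generations, and is abandoned as soon as it finds more than $K_1$ sites. It succeeds if it is not abandoned and leaves $M$ unprocessed sites above each of $\mathbf n+(2,0)$ and $\mathbf n+(0,2)$.

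Start from the history in which $0$, $e_1$ and $e_1-e_i$, $2\le i\le M+1$, are occupied, where the $e_i$ are the unit vectors. By (15) its probability is bounded below independently of the box. Run the stages level by level, once at the origin and once at each point supplied by a successful stage.

A stage adds at most $K_1+1$ sites, all within projected distance $T$ of its point, and the projection does not increase distances. The number of sites of $\Pi$ within distance $R+2$ of any site is therefore bounded by a constant $K$ independent of $d$. For large $d$, every stage then succeeds with conditional probability at least $1-3\eta$, until $\Pi$ reaches the boundary of the box.

For small $\eta$, oriented site percolation with parameter $1-3\eta$ survives with positive probability. The exploration cannot continue forever inside a finite box. So $\Pi$ reaches the boundary with a probability bounded below independently of the box. ∎

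&nbsp;
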